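\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Detecting a Whole Polygon by Diffracted Waves at One Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao, Chen, Lu and Xiong showed that the waves diffracted from one pulse, observed along a curve, determine the visible corners of a rigid convex polygon. We recover the entire obstacle and shrink the receiver to a point. The spatial singularities of the wave at one point determine any finite union of disjoint polygons, with no convexity, visibility or grazing condition. For convex polygons, time records at one point suffice. The wave and its gradient at the source determine every convex polygon in finite time. The scalar echo alone does so up to isometries fixing the source, if the source avoids finitely many algebraic curves. Finally, one scalar record at an arbitrary receiver determines the perimeter, and it determines the shape if the side lengths are rationally independent.
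\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
A wave that strikes a vertex of a rigid polygon is diffracted in all directions, including those of the adjacent sides. It therefore travels round the obstacle and returns from vertices that neither the source nor the receiver can see. These multiply diffracted waves are weak, and many of them may arrive together. We show that they can nevertheless be decoded.

\begin{definition}
A polygonal obstacle is a nonempty finite union $K\subset\R^2$ of pairwise disjoint closed polygons, each bounded by a simple closed curve.
\end{definition}

Let $\Omega=\R^2\setminus K$ and $O\in\Omega$. The wave $u_K$ solves
\begin{equation}\label{wave}
\left\{\begin{aligned}
(\partial_t^2-\Delta)u_K&=0&&\text{in }(0,\infty)\times\Omega,\\
\partial_\nu u_K&=0&&\text{on }(0,\infty)\times\partial\Omega,\\
(u_K,\partial_tu_K)&=(0,\delta_O)&&\text{at }t=0.
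\end{aligned}\right.
\end{equation}
Throughout, $K'$ is a second obstacle and primes refer to it. The source and all receivers lie in $\Omega\cap\Omega'$, and
\[v:=u_K-u_{K'}.\]
Only singularities are measured, so each of our hypotheses says that some restriction of $v$ is smooth.

Bao, Chen, Lu and Xiong \cite[Theorem 2]{BCLX} take $K$ convex and measure the spatial germs of $u_K$ at all arrival times and at all points of a curve. They assume that no ray from $O$ grazes $K$ and that the curve is not made of segments and hyperbolic arcs. They determine the corners visible from both $O$ and the curve.

\subsection{Polygon identification}
Our first result removes these restrictions.

\begin{theorem}\label{A}
Two polygonal obstacles $K$ and $K'$ are equal if either of the following holds.
\begin{enumerate}
\item[(a)] There is a point $x_0$ such that, for every $t>0$, $v(t,\cdot)$ is smooth near $x_0$.
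\item[(b)] $v(\cdot,x)$ is smooth on $(0,\infty)$ for all $x$ in a set $\Sigma$ that is not covered by countably many lines and hyperbolas.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (a) is automatic except at the arrival times. It thus uses the data of \cite{BCLX} at one point of the curve, and only modulo smooth functions. (The direct wave, not listed in \cite{BCLX}, is seen in the first listed germ ahead of its front.) Lines cannot be admitted in (b), since on a line through $O$ an obstacle and its mirror image give the same wave.
\end{remark}

\subsection{Identification by a point receiver}
A spatial germ still involves a neighbourhood. We next use only functions of time recorded at one point.

\begin{definition}
Let $K$ be a convex polygon. A side is lit from $O$ if $O$ lies in its open outer half-plane, and dark otherwise. The lit sides form a chain, whose vertices are those visible from $O$. Let $P_0^\pm$ be its ends and $P_{-1}^\pm$ their neighbours in the chain. The two detours are
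\[d_\pm:=|OP_{-1}^\pm|+|P_{-1}^\pm P_0^\pm|-|OP_0^\pm|.\]
We call $O$ exceptional for $K$ if it lies on the line of a side, or is equidistant from the lines of two distinct lit sides, or satisfies $d_+=d_-$.
\end{definition}

For each $K$ the exceptional points lie on finitely many algebraic curves.

\begin{theorem}\label{B}
Let $K$ and $K'$ be convex polygons, and let $T_0$ be the perimeter of the convex hull of $K\cup\{O\}$.
\begin{enumerate}
\item[(a)] If $v(\cdot,O)$ and $\nabla_xv(\cdot,O)$ are smooth on $(0,T_0)$, then $K'=K$.
\item[(b)] If $O$ is not exceptional for $K$ and $v(\cdot,O)$ is smooth on $(0,3T_0)$, then $K'$ is the image of $K$ under an isometry fixing $O$.
\end{enumerate}
\end{theorem}

The ambiguity in (b) is unavoidable, as these isometries preserve the echo. In the next result the receiver is arbitrary. It may lie in the shadow, with no vertex visible from both it and the source.

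\begin{theorem}\label{C}
Let $K$ and $K'$ be convex polygons and let $v(\cdot,R)$ be smooth on $(0,\infty)$ for one point $R$. Then $K$ and $K'$ have the same perimeter. If the side lengths of $K$ are linearly independent over $\mathbb Q$, then $K'$ is congruent to $K$.
\end{theorem}

\begin{remark}
The independence condition holds for almost every convex polygon. In Theorems \ref{B} and \ref{C} the competitor $K'$ is any convex polygon, with any number of sides.
\end{remark}

\subsection{Discussion}
The closest earlier result is \cite{BCLX}, where multiply diffracted waves are filtered out. Its sequel \cite{cone} recovers the visible part of a cone in $\R^3$. Phiet and An \cite{PA} use later arrivals to find the hidden vertices of a polygonal crack. They work under genericity and rigidity assumptions, with arrival times and orders given along a whole surrounding boundary. At a fixed frequency, a rigid polygon is determined by the full far-field pattern of one plane wave \cite{EY}, and its convex hull can be reconstructed from the field of one point source on a surrounding circle \cite{Ik}. We know of no earlier result that recovers a polygon from one source and one point receiver.

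Our tool is the exact multiple scattering series of \v S\v tov\'\i\v cek \cite{St} and Hannay and Thain \cite{HT}, whose leading terms are those of Keller \cite{Ke}. We prove the version we need, because collinear vertices must be allowed; see \cite{FHH} for the microlocal analysis of that case. Lemma \ref{flux} is a variant of Schiffer's argument \cite{CK}. The use of rationally independent lengths in Section \ref{s6} follows the inverse theory of quantum graphs \cite{GS}.

The strongest natural statement is that one scalar record determines every polygonal obstacle up to the isometries preserving $\{O,R\}$. We neither prove nor disprove it. Theorem \ref{B}(b) proves it for convex polygons and nonexceptional $R=O$. Theorem \ref{C} treats all placements, but does not give the position of $K$.

\subsection*{Structure of the paper}
Section \ref{s2} derives the wave kernel, and Section \ref{s3} computes invariants of each arrival for a convex polygon. Sections \ref{s4}, \ref{s5} and \ref{s6} prove Theorems \ref{A}, \ref{B} and \ref{C}.

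\section{The geometry and analysis of the doubled exterior}\label{s2}

The Laplace transform $G_K(s,x)$ of $u_K$ is the Neumann Green function of $s^2-\Delta$. For $s>0$ it is positive, decays exponentially, and is bounded and of class $H^1$ away from $O$. The difference $v$ is a smooth function of $x\in\Omega\cap\Omega'$ with values in tempered distributions in $t$. When evaluating at $x=O$ we always omit the free wave, which cancels in $v$.

\subsection{The geodesics}
Glue two copies of $\overline\Omega$ along the boundary to obtain an oriented flat surface $X$, and write $\bar x$ for the second copy of $x$. A vertex $P$ at which $\Omega$ has angle $\alpha_P$ becomes a cone point of angle $2\alpha_P$. Put $\lambda_P=\pi/\alpha_P>1/2$. By the method of images,
\[G_K(s,x)=G_X(s,x)+G_X(s,\bar x).\]

A \emph{link} is an oriented geodesic segment with no cone point in its interior. A \emph{path} $\gamma$ is a sequence of $n+1\ge1$ links, starting at $O$ and joined at cone points $P_1,\dots,P_n$. We write $l_0,\dots,l_n$ for the lengths of the links and $L_\gamma$ for their sum. The angle $\theta_j\in\R/2\alpha_{P_j}\mathbb Z$ is measured at $P_j$ from the direction pointing back along the incoming link to the outgoing link. We call $P_j$ \emph{regular} if $\theta_j\not\equiv\pm\pi$.

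A link is determined by its ends and the sequence of sides it crosses. A link of length $T$ has $O(1+T)$ crossings, since disjoint sides are a positive distance apart and a ray reflects boundedly often in a wedge. Hence at most $Ce^{CT}$ links or paths of length at most $T$ join two points, uniformly in the points.

\subsection{The wave kernel}
The diffraction coefficient of a vertex is
\begin{equation}\label{D}
D_\lambda(\vartheta)=\frac{\lambda}{2\pi}\,\frac{\sin\pi\lambda}{\cos\pi\lambda-\cos\lambda\vartheta}
=\frac{\lambda}{4\pi}\Big[\cot\frac{\lambda(\vartheta-\pi)}2-\cot\frac{\lambda(\vartheta+\pi)}2\Big].
\end{equation}
For real $\theta$ let $k_\theta(\sigma)=D_\lambda(\theta+i\sigma)$. If $\theta\equiv\pm\pi$, we define the distribution $k_\theta$ by using $\theta+0$ in the first cotangent and $\theta-0$ in the second. The Plemelj formula gives
\begin{equation}\label{plemelj}
k_\theta=k_{\theta\pm0}+\one[\theta\equiv\mp\pi]\,\delta_0 .
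\end{equation}
To a path we attach
\begin{equation}\label{F}
F_\gamma(s)=\frac1{4\pi}\int_{\R^{n+1}}e^{-s\sum_{j=0}^nl_j\cosh y_j}\prod_{j=1}^nk_{\theta_j}(y_j-y_{j-1})\,dy,
\end{equation}
where the $j$-th kernel is formed with $\lambda_j:=\lambda_{P_j}$.

\begin{proposition}\label{series}
For large $\re s$ and every $x\in X$ other than a cone point, $G_X(s,x)=\sum_\gamma F_\gamma(s)$, summed over the paths ending at $x$. The gradient is obtained by inserting $-s(\omega\cosh y_n+i\omega^\perp\sinh y_n)$ in \eqref{F}, where $\omega$ is the final direction of $\gamma$.
\end{proposition}

\begin{proof}
Let $\mathcal H=e^{-|y|/4}L^2(\R)\subset L^1(\R)$. The kernel $k_\theta$ is a sum of truncated Cauchy kernels and a function that is $O(e^{-\lambda|\sigma|})$ uniformly in $\theta$. Convolution with $k_\theta$ is therefore uniformly bounded on $\mathcal H$, with strong one-sided limits in $\theta$.

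Call $O$ and the cone points \emph{centres}. To each direction $\theta$ at a centre we attach a density by
\begin{equation}\label{J}
J_{O,\theta}=\frac1{4\pi},\qquad J_{P,\theta}=\sum_ek_{\theta-\theta_e}*(E_eJ_e).
\end{equation}
Here $e$ runs over the links from centres to the cone point $P$. The direction $\theta_e$ points back along $e$, $E_e=e^{-sl_e\cosh y}$, and $J_e$ is the density of the initial direction of $e$. Since $\sum_ee^{-l_e\re s}\to0$ as $\re s\to\infty$, iteration solves \eqref{J} in $\mathcal H$, uniformly in $\theta$. The same bounds give $|F_\gamma|\le C^{n+1}e^{-L_\gamma\re s}$ and
\[\widetilde G(x):=\sum_\gamma F_\gamma=\sum_e\int E_eJ_e\,dy,\]
where $e$ now runs over the links from centres to $x$. Thus $\widetilde G$ is bounded away from $O$ and tends to zero at infinity.

Off the rays $\theta\equiv\theta_e\pm\pi$, the function $(k_{\theta-\theta_e}*E_eJ_e)(y)$ is holomorphic in $\zeta=\theta+iy$. Its integral against $e^{-sr\cosh y}$ is then a contour integral of the plane waves $e^{-s(x-P)\cdot(\cos\zeta,\sin\zeta)}$, where $(r,\theta)$ are polar coordinates at $P$. So it is annihilated by $s^2-\Delta$ and has the stated gradient. A term of $\widetilde G$ can jump only on these rays, or where its last link runs into a cone point. Hence, away from cone points, $(s^2-\Delta)\widetilde G-\delta_O$ is an absolutely convergent sum of single and double layers on rays issuing from cone points.

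Fix such a ray, leaving $P$ in the direction $\theta$ and stopped at the next cone point. By \eqref{plemelj},
\begin{equation}\label{jump}
J_{P,\theta}=J_{P,\theta\pm0}+\sum_{e:\ \theta_e\equiv\theta\pm\pi}E_eJ_e .
\end{equation}
The links in this sum are exactly those whose neighbouring rays pass $P$ and continue along the side $\pm$ of our ray. Apply \eqref{jump}, with the same sign, to each $J_e$ that starts at a cone point, and repeat; the remainder tends to zero. This shows that the terms which jump across the ray have total density $J_{P,\theta}$ on either side. Their values and gradients therefore match, and agree with those of our formula on the ray itself. So the layers cancel. For real $s$ the maximum principle gives $\widetilde G=G_X$, since points are removable for bounded solutions. Analytic continuation in $s$ finishes the proof.
\end{proof}

\begin{proposition}\label{time}
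We have $u_K(t,x)=\sum_\gamma u_\gamma(t)$, a locally finite sum over the paths ending at $x$ or $\bar x$. The function $u_\gamma$ has Laplace transform $F_\gamma$, and
\begin{equation}\label{form}
u_\gamma(t)=(t-L_\gamma)_+^{-1/2}h_\gamma\big(\sqrt{t-L_\gamma}\big)
\end{equation}
with $h_\gamma$ real analytic on $\R$. If the last vertex is regular, $h_\gamma$ is jointly analytic in its argument and in $x$. If all vertices are regular, then $u_\gamma=(t-L_\gamma)_+^{(n-1)/2}\,\tilde h_\gamma(t-L_\gamma)$ with $\tilde h_\gamma$ analytic, and
\begin{equation}\label{amp}
\tilde h_\gamma(0)=c_nA_\gamma,\qquad A_\gamma:=\prod_{j=0}^nl_j^{-1/2}\prod_{j=1}^nD_{\lambda_j}(\theta_j),\qquad c_n>0.
\end{equation}
\end{proposition}

\begin{proof}
In the variables $\xi_j=\sqrt{2l_j}\sinh(y_j/2)$ the exponent in \eqref{F} is $-s(L_\gamma+|\xi|^2)$. Each $k_\theta$ is an analytic function plus multiples of $\delta_0$ and $\mathrm{pv}(1/\sigma)$. Moreover $y_j-y_{j-1}$ is a linear form in $\xi$ times a positive analytic function, and these $n$ forms are independent. The amplitude is thus a finite sum of analytic functions times homogeneous distributions of degree at least $-n$ on $\R^{n+1}$. Polar coordinates give \eqref{form}. If the last vertex is regular, the homogeneous factors do not depend on $x$. If all vertices are regular they are absent, and the spherical mean is even in $|\xi|$; this gives \eqref{amp}. Finally, $u_K-\sum_{L_\gamma\le T}u_\gamma$ has Laplace transform $O(e^{-T\re s})$, so it vanishes for $t<T$.
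\end{proof}

A function of the form \eqref{form} that is smooth across $L_\gamma$ is flat there, and so vanishes identically. Induction on the arrival times gives the basic separation property:
\begin{equation}\label{sep}
v(\cdot,x)\in C^\infty(0,T)\quad\Longrightarrow\quad
\sum_{L_\gamma=L}F_\gamma=\sum_{L_{\gamma'}=L}F_{\gamma'}\quad\text{for all }L<T.
\end{equation}
The same holds for gradients, whose terms are time derivatives of functions of the form \eqref{form}.

\section{The diffracted waves by a convex polygon}\label{s3}

Let $K$ be convex. Then $1/2<\lambda_P<1$, and the only links between cone points are the sides. A path with $n\ge2$ runs from $O$ to a visible vertex, walks along sides, and leaves from a vertex visible from the receiver $R$. Each such walk gives two paths, ending at $R$ and $\bar R$, with opposite values of $\theta_n$. At an inner vertex $\theta_j=0$ if the walk turns back, and $\theta_j=\alpha_{P_j}$ if it goes on. Normalize $|\theta_j|\le\alpha_{P_j}$. Then $|\theta_1|<\pi$ exactly when the first side is lit from $O$, and likewise for $\theta_n$ and $R$.

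By \eqref{D}, $D_\lambda$ is even, negative for $|\theta|<\pi$ and positive for $\pi<|\theta|\le\alpha$. Since $x\cot x$ decreases on $(0,\pi)$,
\begin{equation}\label{mono}
\lambda\longmapsto D_\lambda(\theta)\quad\text{is strictly increasing on }(1/2,1]\text{ if }|\theta|<\pi.
\end{equation}
We let $\lambda=1$, for which $D_1=0$, stand for a boundary point that is not a vertex.

If $m$ vertices of $\gamma$ are regular, rescaling $y$ by $\sqrt s$ in \eqref{F} gives
\begin{equation}\label{high}
F_\gamma(s)=e^{-sL_\gamma}s^{-(m+1)/2}\Big(c\prod_{P_j\text{ regular}}D_{\lambda_j}(\theta_j)+o(1)\Big),\qquad s\to\infty.
\end{equation}
Here $c$ depends only on the lengths and on the irregular angles. It is positive, because the leading parts $\frac1{2\pi}(0\pm i\sigma)^{-1}$ of the irregular kernels have nonnegative Fourier transforms and are paired with a Gaussian. For the gradient, the leading term is multiplied by $-s\omega$.

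We also need two low frequency invariants. Put $\sigma_j=y_j-y_{j-1}$ and $\varrho(\sigma)=\sum_{a,b}l_al_be^{y_a-y_b}$. Integrating out a common translation of the $y_j$ gives
\begin{equation}\label{bessel}
F_\gamma(s)=\frac1{2\pi}\int_{\R^n}\mathrm K_0(s\sqrt\varrho)\prod_jk_{\theta_j}(\sigma_j)\,d\sigma,
\end{equation}
where $\mathrm K_0$ is the modified Bessel function. Hence, for $\re p<0$,
\[
\int_0^\infty s^{-2p-1}F_\gamma\,ds=\frac{\Gamma(-p)^2}{2^{2p+3}\pi}Z_\gamma(p),\qquad
Z_\gamma(p):=\int\varrho^p\prod_jk_{\theta_j}(\sigma_j)\,d\sigma .
\]

\begin{lemma}\label{moments}
Let $N_j=\one[|\theta_j|<\pi]$ and $w_j=\lambda_j-N_j$. Then $Z_\gamma$ continues meromorphically to a half-plane containing $1$, is holomorphic at $0$ and $1$, and
\[
Z_\gamma(0)=\prod_jw_j,\qquad
Z_\gamma(1)=\sum_{a,b=0}^nl_al_b\,\re\prod_{j\in I_{ab}}N_je^{i\theta_j}\prod_{j\notin I_{ab}}w_j,
\]
where $I_{ab}=\{j:\min(a,b)<j\le\max(a,b)\}$.
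\end{lemma}

\begin{proof}
For $|\nu|<\lambda$ and $-\pi<\theta\le2\alpha-\pi$,
\[
\int e^{\nu\sigma}k_\theta(\sigma)\,d\sigma=\frac{\sin\pi\nu}{\sin\alpha\nu}e^{i\nu(\theta-\alpha)}-\one[|\theta|<\pi]\,e^{i\nu(\theta-\pi)}.
\]
For $\theta=\alpha$ this is a standard integral; the general case follows by shifting the contour and using \eqref{plemelj}. For the $j$-th kernel the right side equals $w_j$ at $\nu=0$, and continues to $N_je^{\pm i\theta_j}$ at $\nu=\pm1$. This gives $Z_\gamma(0)$. It also gives $Z_\gamma(1)$, once we justify expanding $\varrho$ term by term.

Shift the variable of any irregular kernel slightly off the real axis. This makes the kernel smooth and only introduces small phases in the terms of $\varrho$. Insert the factor $e^{-\eta\sum|\sigma_j|}$. For each ordering of $y_0,\dots,y_n$, use the gaps $g_1,\dots,g_n\ge0$ between consecutive values as coordinates. Then $\varrho$ is $e^{\sum g_i}$ times a nonvanishing polynomial in the $e^{-g_i}$. Also $k_{\theta_j}$ is $e^{-\lambda_j|\sigma_j|}$ times a smooth function of $e^{-\lambda_j|\sigma_j|}\in[0,1]$. The integrand is therefore
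\[e^{-\sum b_ig_i}H_p(g),\qquad b_i=\sum_{j\in S_i}(\lambda_j+\eta)-p,\]
where $S_i\ne\emptyset$ is the set of steps $\sigma_j$ crossing the $i$-th gap. With $\lambda_*=\min\lambda_j$, we have $|\partial^\beta H_p|\le Ce^{-\lambda_*\beta\cdot g}$ for $\beta\in\{0,1\}^n$.

Integrate by parts once in each $g_i$. This shows that $\prod b_i$ times the integral is holomorphic where all $\re b_i>-\lambda_*$, a set containing $\{\re p<2\lambda_*,\ \re\eta\ge0\}$. No $b_i$ vanishes at $(p,\eta)=(1,0)$, since one $\lambda_j$ is less than $1$ and a sum of several exceeds $1$. So we may set $p=1$ with $\eta$ large, expand $\varrho$, and continue the resulting one-dimensional integrals to $\eta=0$.
\end{proof}

\section{Detecting polygonal obstacles}\label{s4}

\begin{lemma}\label{flux}
If $G_K(1,\cdot)=G_{K'}(1,\cdot)$ on a nonempty open subset of $\Omega\cap\Omega'$, then $K=K'$.
\end{lemma}

\begin{proof}
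By analyticity the two functions agree on a component $U$ of $\Omega\cap\Omega'$. Its boundary consists of finitely many segments of $\partial K\cup\partial K'$, so their common normal derivative vanishes there. Green's formula, with logarithmic cutoffs at the corners, gives $\int_UG_K=\one[O\in U]$. In the same way $\int_\Omega G_K=1$. Since $G_K>0$, we get $O\in U$ and $|\Omega\setminus U|=0$. Likewise $|\Omega'\setminus U|=0$, so $K=K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
\emph{Step 1) Grouping the fronts.} Unfolding the last link of a path writes its length as $L(x)=c+|x-Q|$, where $(Q,c)$ ranges over a countable set. Let $v_{Q,c}$ be the sum of the terms of $u_K$ with this label, minus those of $u_{K'}$.

Fix $x_0$ and $T$. In a small disc $B$ about $x_0$, finitely many labels contribute for $t<T$. A path with label $(Q,c)$ appears, disappears, or has an irregular last vertex only on finitely many lines through $Q$. After shrinking $B$, only the line $Qx_0$ remains. On each of the two half-discs $v_{Q,c}$ solves the wave equation and has the form \eqref{form}, with analytic dependence on $x$.

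If it is not zero there, let $b(x)(t-L)_+^\mu$ be its first nonzero term. The transport equation $2\nabla L\cdot\nabla b+b\Delta L=0$ says that $|x-Q|^{1/2}b$ is constant on rays from $Q$. So $b$ cannot vanish on an arc transversal to these rays.

\emph{Step 2) Proof of (a).} Let $t_0=L(x_0)$. In either half-disc, choose an arc of the circle $\{L=t_0\}$ near $x_0$ that avoids the lines of the other labels and their fronts at time $t_0$. Near this arc $v_{Q,c}(t_0,\cdot)$ is smooth, and it vanishes outside the circle. This would force $b=0$ on the arc, so $v_{Q,c}=0$. Hence $v=0$ on $(0,T)\times B$. As $T$ is arbitrary, all $x$-derivatives of $v$ vanish at $x_0$ for all times. The analytic function $G_K(1,\cdot)-G_{K'}(1,\cdot)$ is then flat at $x_0$, and Lemma \ref{flux} applies.

\emph{Step 3) Proof of (b).} By \eqref{sep}, $G_K(s,\cdot)=G_{K'}(s,\cdot)$ on $\Sigma$ for all $s>0$. Suppose $K\ne K'$. By Lemma \ref{flux}, $\Sigma$ lies in the zero set of an analytic function that vanishes on no open set. This is a countable union of points and analytic arcs. One of these arcs lies in no line or hyperbola and contains uncountably many points of $\Sigma$. By analyticity $G_K=G_{K'}$ on it for all $s$, so $v$ vanishes on it.

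All but countably many points $x_0$ of the arc have three properties: they lie on none of the lines where a path appears, disappears or has an irregular last vertex; distinct labels have distinct values $L(x_0)$; and the arc is transversal to every line $Qx_0$. Near such a point each $v_{Q,c}$ vanishes on the arc, by \eqref{sep}, and hence identically, by Step 1. We conclude as in Step 2 that $K=K'$, a contradiction.
\end{proof}

\section{Recovering a convex polygon from its echo}\label{s5}

We prove Theorem \ref{B}. We first follow the boundary in order of travel time. This gives (a), and the lit chain in (b). We then recover the dark sides in order of the number of diffractions.

Let $\rho$ be the distance from $O$ within $\overline\Omega$, and $Q_0$ the point of $K$ nearest to $O$. On the lit chain $\rho=|x-O|$ is strictly convex in arclength, and beyond its ends $\rho$ grows at unit rate. So $\rho$ increases strictly along the two boundary arcs leaving $Q_0$, until they meet at level $T_0/2$.

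\subsection*{Step 1) The nearest point}
The first arrival is at time $2\rho(Q_0)$. If $Q_0$ is not a vertex it is a reflection. Otherwise it comes from two paths with angles $0$ and $\pm2\theta$, where $\theta\in[\pi/2,\alpha/2]$ is the smaller of the angles between $Q_0O$ and the two sides. In both cases $\sum Z_\gamma(0)=2\lambda-1>0$. By \eqref{sep} the data determine $\rho(Q_0)$ and $\lambda$. At a vertex, \eqref{high} then gives $D_\lambda(2\theta)\in(0,\infty]$, and so $\theta$. Thus the boundary near $Q_0$ is known up to an isometry fixing $O$. In case (b) we apply this isometry to $K'$.

In case (a), note that the leading coefficient of the arrival is positive, because
\[D_\lambda(2\theta)\ge\frac\lambda{2\pi}\tan\frac{\pi\lambda}2>\frac\lambda{2\pi}\cot\frac{\pi\lambda}2=-D_\lambda(0).\]
The gradient therefore gives the direction of $Q_0$. Only the reflection in the line $OQ_0$ remains, and it reverses the transversal component of the gradient. At a vertex this component is, by Proposition \ref{series}, a nonzero multiple of
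\[\int\mathrm K_1\big(2s\rho(Q_0)\cosh\tfrac\sigma2\big)\sinh\tfrac\sigma2\;\operatorname{Im}D_\lambda(2\theta+i\sigma)\,d\sigma .\]
The integrand has the sign of $-\sin2\lambda\theta$. So the component vanishes only if $2\theta=\alpha$, when the corner is symmetric. In either case, then, $\partial K$ and $\partial K'$ now agree near $Q_0$.

\subsection*{Step 2) The first difference}
Suppose $K\ne K'$. Let $r>\rho(Q_0)$ be the largest level up to which the two boundaries coincide. The common arc is not closed, so $2r<T_0$, and it has two ends $Q_\pm$. Their parameters satisfy $(\lambda_+,\lambda_-)\ne(\lambda_+',\lambda_-')$.

The paths of length $2r$ are the same for $K$ and $K'$, except those going to $Q_\pm$ and back by the shortest route. Let $\Theta_\pm$ be the contribution of these for $K$ minus that for $K'$. By \eqref{sep},
\begin{equation}\label{theta}
\Theta_++\Theta_-=0.
\end{equation}
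If the side leading to $Q_\pm$ is lit, the two paths have one vertex. Its angle is $0$ or, up to sign, $2\vartheta_\pm$, where $\vartheta_\pm\in(0,\pi/2)$ is the angle between that side and $Q_\pm O$. If the side is dark, the paths have at least three vertices and angle $0$ at $Q_\pm$. So $\Theta_\pm=0$ if $\lambda_\pm=\lambda'_\pm$. Otherwise, by \eqref{mono} and \eqref{high},
\[\Theta_\pm\sim C_\pm s^{-m_\pm}e^{-2sr},\qquad C_\pm\ne0.\]

The final directions $\omega_\pm$ of the two routes come from distinct points of the lit chain, so they are linearly independent. The gradients of $\Theta_+$ and $\Theta_-$ therefore cannot cancel. This proves Theorem \ref{B}(a).

\subsection*{Step 3) The lit chain}
We continue with (b). No side of $K$ is collinear with $O$, so all paths in \eqref{theta} are regular. By \eqref{theta} both $\Theta_\pm$ are nonzero and $m_+=m_-$. Since $m_\pm=1$ for a lit side and $m_\pm\ge2$ for a dark one, the two sides are both lit or both dark.

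Suppose they are lit. By \eqref{bessel} and uniqueness for the Mellin transform, \eqref{theta} means that $\sum_\pm(f_{\lambda_\pm,\vartheta_\pm}-f_{\lambda'_\pm,\vartheta_\pm})=0$, where
\begin{align*}
f_{\lambda,\vartheta}(\sigma)&:=\re\big[D_\lambda(i\sigma)+D_\lambda(2\vartheta+i\sigma)\big]\\
&=-\frac{2\lambda}\pi\sin(\pi\lambda)\cos^2(\lambda\vartheta)e^{-\lambda\sigma}+O(e^{-\sigma}),\qquad\sigma\to\infty.
\end{align*}
Comparing exponents, signs and coefficients gives $\lambda'_\pm=\lambda_\mp$ and $\vartheta_+=\vartheta_-$. The lines of the two sides are then at the same distance $r\sin\vartheta_\pm$ from $O$, so they are one side of $K$. The common arc is thus a segment with midpoint $Q_0$. Reflect $K'$ in $OQ_0$. The common arc now extends past a vertex, and this case cannot recur.

We conclude that either $K=K'$ or both sides are dark. In the latter case $K$ and $K'$ share the lit chain and the angles at its ends.

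\subsection*{Step 4) The dark sides}
Number the vertices beyond $P_0^\pm$ as $P_1^\pm,P_2^\pm,\dots$. Suppose that, for some $k\ge1$, the vertices up to $P_{k-1}^\pm$ and their angles are common to $K$ and $K'$. Let $q$ and $q'$ be the numbers of remaining vertices. If $q=0$, or $q'=0$, or $q=q'=1$, convexity gives $K=K'$. Exclude these cases.

All paths with $n\ge2$ vertices are regular. Let $\mathcal A_n=\sum A_\gamma\delta_{L_\gamma}$, summed over those with $n$ vertices. We restrict all measures to $(0,3T_0)$. A path through a remaining vertex has at least $2k+1$ vertices, and the other paths are common. The expansions in Proposition \ref{time} proceed in integer powers, so paths with $2k+1$ vertices contribute nothing at the leading order of those with $2k+2$. Hence
\begin{equation}\label{orders}
\mathcal A_{2k+1}=\mathcal A'_{2k+1},\qquad\mathcal A_{2k+2}=\mathcal A'_{2k+2}.
\end{equation}

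The walk from $P_0^\pm$ to $P_k^\pm$ and back contributes $A_\pm\delta_{t_\pm}$ to $\mathcal A_{2k+1}$, with $A_\pm<0$ and $t_\pm<2T_0$. The time $t_\pm$ determines $P_k^\pm$, and then $A_\pm$ determines its angle by \eqref{mono}. The only other new walks with $2k+1$ vertices go round $K$. They exist only if $q=1$, and arrive at time $(t_++t_-)/2$.

If $q=1<q'$, then $K'\subset K$ and $t'_\pm<t_\pm$. The atom at $\min t'_\pm$ then violates \eqref{orders}. The case $q'=1<q$ is symmetric. So $q,q'\ge2$, and
\[\mu_\pm:=A_\pm\delta_{t_\pm}-A'_\pm\delta_{t'_\pm}\quad\text{satisfy}\quad\mu_-=-\mu_+.\]

The new walks with $2k+2$ vertices are of two kinds. The first are the return walks above with $P_{-1}^\pm$ added at the beginning or at the end. By \eqref{amp} this delays the arrival by $d_\pm<T_0$, and multiplies the amplitude by a negative number that depends only on the common part. The second go round the polygon, and require $q=2$ or $q'=2$. Thus \eqref{orders} gives
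\begin{equation}\label{check}
c_+\mu_+(\cdot-d_+)-c_-\mu_+(\cdot-d_-)=\mu_0,\qquad c_\pm<0,
\end{equation}
where $\mu_0$ has at most $\one[q=2]+\one[q'=2]$ atoms. Recall that $d_+\ne d_-$.

If $\mu_+$ has two atoms, they lie at $t_+$ and $t_-$ and have opposite signs. The left side of \eqref{check} then has at least three atoms, which is impossible.

If $\mu_+$ has one atom, the left side has two, so $q=2$. For each sign, either $t'_\pm=t_\pm$ or $t'_\pm\ge3T_0$. Hence both $P_k^\pm$ lie on $\partial K'$, and $K\subset K'$. So $\lambda'\ge\lambda$ at both points, and \eqref{mono} gives $\mu_\pm\le0$. This contradicts $\mu_-=-\mu_+\ne0$.

Therefore $\mu_\pm=0$, so $P_k^\pm$ and their angles are common. Induction on $k$ proves Theorem \ref{B}(b). \qed

\section{Recovering the shape from an arbitrary receiver}\label{s6}

We prove Theorem \ref{C}. By \eqref{sep} and Lemma \ref{moments}, the series
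\[\Lambda_m(z)=\sum_\gamma Z_\gamma(m)e^{-zL_\gamma},\qquad m=0,1,\]
are the same for $K$ and $K'$. They converge for large $\re z$.

\subsection*{Step 1) A wave on the boundary}
Let $K$ have $N$ sides. For a directed side $e$, write $\bar e$ for its reverse and $t_e=e^{-zl_e}$. Let $\mathbf T=\operatorname{diag}(t_e)$. If $e$ ends at $P$, put $\mathbf S_{\bar ee}=\lambda_P-1$, and $\mathbf S_{fe}=\lambda_P$ for the other side $f$ leaving $P$. The remaining entries of $\mathbf S$ are zero. If $e$ starts at a vertex $P$ visible from $O$, put
\[a_e=\big(\lambda_P-\one[e\text{ lit from }O]\big)e^{-z|OP|},\]
and put $a_e=0$ otherwise. Define $b$ in the same way from $R$, and let
\[p=(I-\mathbf{ST})^{-1}a,\qquad q=(I-\mathbf{ST})^{-1}b,\qquad\Xi=\det(I-\mathbf{ST}).\]
Then $p_e$ sums $e^{-z\cdot\text{length}}\prod w_j$ over all beginnings of paths, up to an entry into $e$. By reversal, $q_{\bar e}$ does the same for all endings after an exit from $e$. In particular,
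\begin{equation}\label{L0}
\Lambda_0=2\sum_eb_{\bar e}t_ep_e+(\text{finitely many terms with }n\le1).
\end{equation}

Let $\varepsilon_e=\pm1$ be the orientation of $e$. The matrix $(\varepsilon_f\mathbf S_{fe}\varepsilon_e)$ is doubly stochastic and irreducible. Hence $\varepsilon$ spans the kernels of $I-\mathbf S$ and of its transpose. At $z=0$ we have $\varepsilon\cdot\partial_z(I-\mathbf{ST})\varepsilon=2|\partial K|\ne0$, so the inverse has a simple pole there. Also $\varepsilon\cdot a=0$ at $z=0$, since each visible vertex and each lit side is counted once with each sign. Thus $p$, and likewise $q$, is holomorphic at $0$.

At $z=0$ put $U_e=p_e+p_{\bar e}+\one[e\text{ lit from }O]$. Let $W_P$ be $\one[P\text{ visible from }O]$ plus the entries of $p$ for the two sides entering $P$. The equation $p=a+\mathbf Sp$ says that $U_e=\lambda_PW_P$ for both sides at $P$. So $U_e$ is a constant $U$. There is one more visible vertex than there are lit sides, and $\sum_P1/\lambda_P=N+2$. Therefore
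\[(N+2)U=\sum_PW_P=NU+1,\]
and $U=1/2$. The corresponding constant for $R$ is also $1/2$.

\subsection*{Step 2) The perimeter}
Insert the formula for $Z_\gamma(1)$ into $\Lambda_1$. Each term marks two links of a path. The terms with $n\le1$, and those marking the first link twice or the last link twice, sum to a function holomorphic at $0$, by Step 1.

In any other nonzero term, $N_j=1$ at all vertices between the marked links. This stretch of the path therefore consists of successive passages along a single side $e$. It may begin with the link from $O$ if $e$ is lit from $O$, and may end with the link to $R$ if $e$ is lit from $R$. Fix the side and the directions of the first and last passages. Summing over the number of passages gives a geometric series, equal to $1/(2zl_e)+O(1)$ near $0$.

At $z=0$, the part of the path before a first passage $e$ contributes $l_ep_e$ if that passage is marked. It contributes $|OP|\cos\theta_1$ if the link from $O$ to the initial vertex $P$ of $e$ is marked. The projections $|OP|\cos\theta_1$ for the two ends of a lit side add up to $l_e$. So the sum over both directions is $l_eU=l_e/2$. The part after the last passage gives $l_e/2$ in the same way. There is a factor $2$ for the order of the two marks, and a factor $2$ for the endpoints $R,\bar R$. When both end links are marked, the latter comes from $\sum_\pm\cos(\theta_1\pm\theta_n)=2\cos\theta_1\cos\theta_n$. Thus $\Lambda_1$ is meromorphic, and
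\[\lim_{z\to0}z\Lambda_1(z)=\sum_{\text{sides}}4\cdot\frac{l_e}2\cdot\frac{l_e}2\cdot\frac1{2l_e}=\frac{|\partial K|}2 .\]
This proves $|\partial K|=|\partial K'|$.

\subsection*{Step 3) The determinant}
Now let the side lengths $l_1,\dots,l_N$ of $K$ be rationally independent. Extend them to a rational basis of the span of all link lengths of $K$ and $K'$, and divide by a suitable integer $m$. All our exponentials then lie in a Laurent polynomial ring $\mathcal R$, whose variables include $x_j=t_j^{1/m}$.

The polynomial $\Xi$ has degree at most two in each $t_j$. Let sides $1,2$ be adjacent, with successive vertices $P_0,P_1,P_2$, and put $r_i=1-\lambda_{P_i}$. Setting the other $t_j$ to zero turns $\Xi$ into
\begin{equation}\label{face}
\begin{gathered}
1-At_1^2-Bt_2^2+Ct_1^2t_2^2,\\
A=r_0r_1,\qquad B=r_1r_2,\qquad C=r_0r_2\big(r_1^2-\lambda_{P_1}^2\big).
\end{gathered}
\end{equation}
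Since $C\ne AB$, this is irreducible in $x_1,x_2$, by Eisenstein's criterion at a zero of $1-Bx_2^{2m}$. It has the full degree $2m$ in both variables. So in a factorization of $\Xi$ into two polynomials, one factor is free of $x_1$ and $x_2$. Going round the polygon, the same factor is free of all the variables. Hence $\Xi$ is prime in $\mathcal R$.

We claim that not all entries of $p$ lie in $\mathcal R$. Read the coefficient of $e^{-z\tau}$ in $p_e$ as a pulse entering $e$ at time $\tau$. Pulses move at unit speed and scatter at each vertex by a $2\times2$ matrix of determinant $\pm(2\lambda_P-1)\ne0$. The source injects its last pulses at an end of the lit chain, say at time $|OP_0^+|$. The pulse sent from $P_0^-$ into the dark sides is the unique first arrival at each vertex it has passed by then, and it has not reached $P_0^+$. Its size is a product of numbers $\lambda_P$, so it is still present just after the last injection. As the scattering is invertible, pulses are present at all later times. This proves the claim, and the same holds for $q$.

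Let $\mathbf A$ be the adjugate of $I-\mathbf{ST}$, and let $\beta$ be the row $(b_{\bar e}t_e)$. Then $\mathbf Aa=\Xi p$ and $\beta\mathbf A=\Xi\,(t_eq_{\bar e})$, and neither vanishes modulo $\Xi$. Over the integral domain $\mathcal R/(\Xi)$ the matrix $\mathbf A$ has rank at most one. So $\beta\mathbf Aa\not\equiv0$ modulo $\Xi$. By \eqref{L0}, $\Xi$ is the reduced denominator of $\Lambda_0$.

Since $\Xi'\Lambda_0=\Xi'\Lambda_0'\in\mathcal R$, it follows that $\Xi$ divides $\Xi'$. As exponential sums in $z$, both begin with $1$. Both end with a nonzero multiple of $e^{-2z|\partial K|}$, by Step 2 and because $|\det\mathbf S|=\prod(2\lambda_P-1)\ne0$. Hence $\Xi=\Xi'$.

\subsection*{Step 4) Retrieving the polygon}
We have $-\log\Xi=\sum_kk^{-1}\operatorname{tr}(\mathbf{ST})^k$. Every closed walk along the sides has positive weight in this sum, since it turns back an even number of times. So the closed walks on $\partial K$ and $\partial K'$ have the same set of lengths.

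A closed walk shorter than the perimeter passes each side an even number of times. Applied to the length $2l_f'$, this shows that each side length of $K'$ is a combination of the $l_j$ with nonnegative integer coefficients. The perimeters agree, so by independence the $l_f'$ are the sums over the blocks of a partition of $\{l_1,\dots,l_N\}$. Each $2l_j$ is the length of a closed walk on $\partial K'$, so all blocks are singletons. Thus $K$ and $K'$ have the same side lengths.

In either polygon, two sides are adjacent exactly when $2l_i+2l_j$ is the length of a closed walk. So the cyclic orders agree up to reversal. Finally, the coefficients in \eqref{face} are the same for both polygons, and
\[1-\frac C{AB}=\Big(\frac{\lambda_{P_1}}{1-\lambda_{P_1}}\Big)^2\]
determines the angle between any two adjacent sides. Hence $K$ and $K'$ are congruent. \qed

\end{document}
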